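\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nad}{n^{\mathrm{ad}}}
\newcommand{\nnon}{n^{\mathrm{non}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the randomized complexity and the gain of adaption\\ for linear problems in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

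\begin{document}
\maketitle

\begin{abstract}
We ask how many linear measurements a randomized algorithm needs to approximate a compact operator between Hilbert spaces to root mean square error $\eps$. Linear algorithms need $N=\sum_j(1-\eps^2/\sigma_j^2)_+$ measurements, where the $\sigma_j$ are the singular values. We prove that every non-adaptive algorithm needs at least $N-7$, and every adaptive algorithm at least $N-5\sqrt N$. We also prove that adaption does help in this setting: it saves a number of measurements of order $\sqrt N$ for some operators, and at least a power of $N$ for all Sobolev embeddings on closed manifolds. As a consequence of the lower bounds, we obtain the exact asymptotic constant of the minimal randomized error.
\end{abstract}

\section{Introduction}

Let $S:H\to G$ be a compact linear operator between real separable Hilbert spaces, with positive singular values $\sigma_1\ge\sigma_2\ge\cdots$. We wish to approximate $Sf$, for an unknown $f$ in the unit ball of $H$, from the values of finitely many linear functionals at $f$. For deterministic algorithms the answer is classical \cite{TWW,NW}. Error $\eps$ requires exactly
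\[
m(\eps):=\#\{j:\sigma_j>\eps\}
\]
measurements, and a linear non-adaptive algorithm is optimal.

In 1992, Novak \cite{No92} found the optimal \emph{linear} randomized algorithms. With $n$ measurements, their error is the solution $\eps$ of $N(\eps)=n$, where
\begin{equation}\label{eq:N}
N(\eps):=\sum\nolimits_j\big(1-\eps^2/\sigma_j^2\big)_+ .
\end{equation}
For arbitrary randomized algorithms with $n$ measurements, he proved the lower bound $\sigma_{2n}/\sqrt2$. This fixes the rate of convergence for polynomially decaying singular values, but not the constant. For $\sigma_j=1/j$, it places the minimal error asymptotically between $0.35/n$ and $0.67/n$. As far as we know, two questions have remained open. Is $N(\eps)$ asymptotically the complexity among \emph{all} algorithms? And can adaption, which is useless for deterministic algorithms here, help randomized algorithms at all?

We answer both questions affirmatively. Let $\nnon(\eps)$ and $\nad(\eps)$ be the complexities for non-adaptive and adaptive randomized algorithms, with arbitrary nonlinear reconstruction. Theorem \ref{thm:main} states that, for every $S$ and every $\eps$,
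\[
N-7\le \nnon(\eps)\le N,\qquad N-5\sqrt N\le \nad(\eps)\le N,\qquad N=N(\eps).
\]
Theorem \ref{thm:gain} shows that the order $\sqrt N$ cannot be improved, and that $\nnon(\eps)-\nad(\eps)\to\infty$ for the classical Sobolev embeddings.

\subsection{Related works}

\paragraph*{Lower bounds for randomized algorithms}
Following Bakhvalov \cite{Ba}, such bounds are proved by averaging over a prior. Uniform measures on spheres are used in \cite{No92,KNU}, and truncated Gaussian measures in \cite{He92,Ku}. For Hilbert spaces, the published bounds that we know compare the randomized error with singular values of a larger index, up to a constant factor; see \cite{KNU} and the survey \cite{KU}. When $\sigma_j=j^{-s}$, optimizing the dimension of the sphere in this argument still loses a factor $\sqrt{2s+1}$.

\paragraph*{The adaption problem}
Whether adaption helps randomized algorithms for linear problems on convex symmetric sets was asked in \cite{No96} and in \cite[Open Problem 20]{NW}. Heinrich \cite{He24} showed that it does for function values. Kunsch, Novak and Wnuk \cite{KNW} showed this for arbitrary functionals and the embedding $\ell_1^m\to\ell_2^m$. Krieg, Novak and Ullrich \cite{KNU} determined the largest gain in the rate of convergence for symmetric sets. If both spaces are Hilbert spaces, there is no gain in the rate. The gain that we find is of second order, and comes from the algorithm's knowledge of the radius of the ball.

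\paragraph*{Pinsker's theorem}
Pinsker \cite{Pi} showed that a linear filter is asymptotically minimax over an ellipsoid in Gaussian noise, by means of a Gaussian prior that concentrates near the boundary. Formula \eqref{eq:N} is a noiseless counterpart of his filter, and our lower bounds follow this principle. They also use the fact, due to Wasilkowski and Wo\'zniakowski \cite{WW}, that adaption does not help on the average for orthogonally invariant measures. That fact no longer applies once the prior is restricted to the ellipsoid, and we must estimate what the restriction reveals.

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm and $t_+=\max\{t,0\}$, and we put $\sgn 0=-1$. The letters $c,C$ denote positive constants that may change between occurrences. We write $a\asymp b$ if $cb\le a\le Cb$, and $a\sim b$ if $a/b\to1$. When $\eps$ is fixed, $m=m(\eps)$ and $N=N(\eps)$.

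\section{Problem setting}

\subsection{Algorithms and complexity}
A randomized algorithm $\cA$ draws $\omega$ from a probability space. Given $\omega$ and the values observed so far, it either stops with an output in $G$, or chooses $a\in H$ and observes $\langle f,a\rangle$. We assume that these rules are jointly measurable. Let $\card(f,\omega)$ be the number of measurements; a run that never stops has output $0$. The \emph{error} and the \emph{cost} of $\cA$ are
\[
\sup_{\|f\|\le1}\big(\E\|Sf-\cA(f)\|^2\big)^{1/2}\qquad\text{and}\qquad \sup_{\|f\|\le1}\E\card(f,\omega).
\]
The algorithm is \emph{non-adaptive} if the functionals and their number depend on $\omega$ only. The complexity $\nad(\eps)$ is the infimum of the cost over all algorithms with error at most $\eps$. The complexity $\nnon(\eps)$ is the same infimum over non-adaptive algorithms.

For $0<p\le2$, let $e_p(n)$ be the infimum of $\sup_{\|f\|\le 1}(\E\|Sf-\cA(f)\|^p)^{1/p}$ over all algorithms that never use more than $n$ measurements.

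\subsection{The ellipsoid}\label{sec:ell}
Let $x_j$ be the coordinates of $Sf/\eps$ in the left singular basis, and put
\[
v_j=\eps^2/\sigma_j^2,\qquad w_j=1-v_j,\qquad K=\Big\{x:\sum\nolimits_j v_jx_j^2\le1\Big\}.
\]
The task is then to recover $x\in K$ with mean squared error at most $1$. For lower bounds, we may restrict the input and project the output to the first $m$ coordinates. On $\R^m$ we write $V=\mathrm{diag}(v_j)$ and $W=I-V$. Thus $0\preceq W\preceq I$, $\tr W=N$ and $\tr V=m-N$.

\section{Main Results}

\begin{theorem}\label{thm:main}
For every compact $S$ and every $\eps>0$,
\begin{itemize}
\item[(i)] $N(\eps)-5\sqrt{N(\eps)}\le\nad(\eps)\le N(\eps)$;
\item[(ii)] $N(\eps)-7\le\nnon(\eps)\le N(\eps)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:gain}
\begin{itemize}
\item[(i)] For $0<\lambda<1/2$ there are $c_\lambda,M_\lambda>0$ with the following property. Let $0<\gamma\le1$, and suppose that $|1-\eps^2/\sigma_j^2|\ge\gamma$ for all $j$. Suppose that $S$ has singular values $\sigma''>\sigma'>\eps$, each of multiplicity at least $M$, where $M\ge M_\lambda$ is even, and that $\lambda\le(\eps/\sigma'')^2\le(\eps/\sigma')^2-\lambda$. Then
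\[
\nad(\eps)\le N(\eps)-c_\lambda\gamma\sqrt M .
\]
\item[(ii)] Suppose that $m(\eps)=C_*\eps^{-1/s}(1+O(\eps^{\kappa/s}))$ as $\eps\to0$, with $C_*,s>0$ and $0<\kappa\le1/4$. Then there is $c>0$ such that, for all sufficiently small $\eps$,
\[
\nad(\eps)\le N(\eps)-c\,N(\eps)^{\kappa/3}.
\]
\end{itemize}
\end{theorem}

Below the range in Theorem \ref{thm:main}(i), algorithms fail with probability close to one.

\begin{proposition}\label{prop:strong}
Let $t>0$ and $N(\eps)>0$. If an algorithm never uses more than $n\le N(\eps)-3t\sqrt{N(\eps)}$ measurements, then
\[
\sup_{\|f\|\le1}\Prob\big(\|Sf-\cA(f)\|\ge\eps\big)\ge1-5/t^2 .
\]
\end{proposition}

Section \ref{sec:N} treats the upper bounds in Theorem \ref{thm:main} and the asymptotics of $N(\eps)$. The lower bounds are outlined in Section \ref{sec:lower} and proved in Appendix \ref{app:lower}. The adaptive algorithms are described in Section \ref{sec:alg} and analyzed in Appendix \ref{app:gain}. We first draw two consequences.

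\paragraph*{Exact constant of the minimal error}
The minimal deterministic error with $n$ measurements is $\sigma_{n+1}$. For regular spectra, we obtain the precise factor that randomization gains.

\begin{corollary}\label{cor:const}
Suppose that $m(\eps)$ is regularly varying at $0$ with index $-1/s$, where $s>0$. Then, for every $0<p\le2$,
\[
\nad(\eps)\sim\nnon(\eps)\sim\frac{2s}{2s+1}\,m(\eps),\qquad e_p(n)\sim\Big(\frac{2s}{2s+1}\Big)^{s}\sigma_n .
\]
\end{corollary}

This covers every spectrum with $\sigma_n\sim Cn^{-s}(\log n)^b$, and in particular the embeddings into $L_2$ of Sobolev spaces of isotropic or mixed smoothness on the torus. For $s=1$ the factor is $2/3$. It decreases to $e^{-1/2}$ as $s\to\infty$.

\paragraph*{Gain of adaption}
By Theorem \ref{thm:main}, the gain $\nnon(\eps)-\nad(\eps)$ is at most $5\sqrt N$. The following examples bound it from below.

\begin{corollary}\label{cor:ex}
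Let $r>0$ and $d\ge1$.
\begin{itemize}
\item[(i)] Let $S$ be the embedding $H^r\to L_2$ on a closed $d$-dimensional Riemannian manifold, with the norm $\|(I-\Delta)^{r/2}f\|_{L_2}$. Put $\kappa=\min\{1/d,1/4\}$. Then $\nnon(\eps)-\nad(\eps)\ge cN(\eps)^{\kappa/3}$ for all small $\eps$.
\item[(ii)] Let $S$ be the same embedding on the $d$-torus, with the wavelet norm $(\sum_{l\ge0}4^{rl}\|f_l\|_{L_2}^2)^{1/2}$, where $f_l$ is the component of $f$ at level $l$. Then $\nnon(\eps_L)-\nad(\eps_L)\asymp\sqrt{N(\eps_L)}$ for $\eps_L=2^{-r(L+1/2)}$ and large $L$.
\item[(iii)] There is an absolute $c>0$ such that, for every large $n$ divisible by $3$, some operator admits an adaptive algorithm with error at most $1$ that always uses exactly $n$ measurements, while $\nnon(1)\ge n+c\sqrt n$.
\end{itemize}
\end{corollary}

\section{Calculation of $N(\eps)$}\label{sec:N}

We recall why $N(\eps)$ measurements suffice. Given $p_j\in[0,1]$, \emph{coordinate sampling} measures $x_j$ with probability $p_j$ and replaces the unmeasured coordinates by $0$. Its mean squared error is $\sum_j(1-p_j)x_j^2$. To implement it, place consecutive half-open intervals of lengths $p_j$ on the line, and select those that meet a uniformly shifted copy of $\mathbb Z$. The number of measurements is then $\sum_jp_j$ rounded up or down.

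\begin{proposition}[Novak \cite{No92}]\label{prop:novak}
Coordinate sampling with $p_j=(w_j)_+$ has error at most $\eps$ and cost $N(\eps)$. It never uses more than $\lceil N(\eps)\rceil$ measurements.
\end{proposition}
\begin{proof}
We have $\sum_j(1-p_j)x_j^2\le\sum_jv_jx_j^2\le1$ on $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:const}]
Put $\chi=2s/(2s+1)$. Since $m(t\eps)\le m(\eps)$ for $t\ge1$, dominated convergence gives
\[
\frac{N(\eps)}{m(\eps)}=\int_1^\infty\frac{m(t\eps)}{m(\eps)}\,\frac{2\,dt}{t^3}\longrightarrow\int_1^\infty 2t^{-3-1/s}\,dt=\chi .
\]
Theorem \ref{thm:main} now yields the first claim.

For $0<b<1$ we have $m(\sigma_n)<n\le m(b\sigma_n)$, so $m(\sigma_n)\sim n$ by regular variation. Hence $N(b\sigma_n)\sim\chi b^{-1/s}n$ for every $b>0$. If $b>\chi^s$, Proposition \ref{prop:novak} gives $e_p(n)\le e_2(n)\le b\sigma_n$ for large $n$. If $b<\chi^s$, Proposition \ref{prop:strong} applies with $\eps=b\sigma_n$ and $t\to\infty$, and gives $e_p(n)\ge(1-o(1))b\sigma_n$.
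\end{proof}

\section{The matching lower bound}\label{sec:lower}

Consider first a standard Gaussian input $g\in\R^m$. After $n$ measurements, adaptive or not, the mean squared error is at least $m-n$. On the other hand, $\E\langle g,Vg\rangle=m-N$. So an algorithm that satisfies $\E\|Sf-\cA(f)\|^2\le\eps^2\|f\|^2$ for \emph{all} $f\in H$ needs $n\ge N$. This includes all linear algorithms. A general algorithm has to be accurate on $K$ only, so the prior must be moved into $K$. We do this in two ways.

For adaptive algorithms, we take $u$ uniform on the sphere of radius $\sqrt m$. Then $\langle u,Vu\rangle=m-\langle u,Wu\rangle$ fluctuates by $O(\sqrt N)$, even when $m$ is much larger than $N$. We condition on this quantity being at most $m-N+\sqrt{2N}$. A maximal inequality shows that the conditioning increases the energy captured by the measurements by only $O(\sqrt N)$.

For non-adaptive algorithms, we divide $g$ by a slightly enlarged version of its norm, and give this norm to the algorithm. The next lemma shows that this is worth a bounded number of measurements.

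\begin{lemma}\label{lem:quad}
Let $Z$ be standard Gaussian in $\R^k$, and let $q(z)=\langle z,Az\rangle+2\langle b,z\rangle$, where $0\preceq A\preceq I$ and $\tr A^2\ge3$. Then $\E\big|\E[Z\mid q(Z)]\big|^2\le4$.
\end{lemma}

\section{Adaptive algorithms that use fewer than $N(\eps)$ measurements}\label{sec:alg}

Let $B_1,B_2$ be disjoint sets of $M$ indices, with $M$ even, and put $B=B_1\cup B_2$. Let $x^{(i)}$ be the restriction of $x$ to $B_i$, and write
\[
E_i=|x^{(i)}|^2,\qquad E=E_1+E_2,\qquad \delta=E_1-E_2 .
\]
The \emph{two-block step} has two rounds.
\begin{enumerate}
\item Draw independent uniformly random orthogonal projections $P_i$ of rank $M/2$, and measure $P_ix^{(i)}$ for $i=1,2$.
\item Compute a number $\psi\in[-1,1]$ from the data. With probability $(1+\psi)/2$, measure the other half of block $1$. Otherwise measure the other half of block $2$.
\end{enumerate}
The output is the projection of $x$ onto the measured subspace.

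We have $Y_i:=2|P_ix^{(i)}|^2=E_i(1+Z_i)$, where the $(1+Z_i)/2$ are independent $\mathrm{Beta}(M/4,M/4)$ variables. Thus $Z_i$ is symmetric, $\Var Z_i=2/(M+2)$, and $\sqrt M Z_i$ converges in law to $\mathcal N(0,2)$. After round 1, the unmeasured energy in block $i$ is $E_i(1-Z_i)/2$. So the step uses $3M/2$ measurements, and its mean squared error on $B$ is
\begin{equation}\label{eq:step}
\tfrac14\big(E-\E[\psi D]\big),\qquad D:=\delta-E_1Z_1+E_2Z_2 .
\end{equation}

Coordinate sampling with the same cost gives $E/4$, so we want $\psi$ to be positively correlated with $D$. The obvious choice $\sgn(Y_1-Y_2)$ fails at $\delta=0$, because a large $Y_i$ then signals a small remainder. The constraint $x\in K$ repairs this. If the measured halves account for unusually little of the norm, the missing part tends to lie in the block with the larger weight $v_j$. Adding a multiple of the missing norm to $Y_1-Y_2$ leads to the statistic in the following lemma.

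\begin{lemma}\label{lem:sign}
For $L\ge1$ there are $c\in(0,1]$ and $M_0$ with the following property. Let $M\ge M_0$ be even, $1\le a_2\le L$, $a_1=a_2+2$, and $E_1,E_2,t\ge0$. Then $T=\delta+t-a_1E_1Z_1-a_2E_2Z_2$ satisfies
\[
\E[\sgn(T)D]\ge cE/\sqrt M-2t .
\]
\end{lemma}

The loss $2t$ arises when $x$ is not on the boundary of $K$. We absorb it by running the adaptive step with a small probability, and coordinate sampling otherwise.

\begin{lemma}\label{lem:mix}
Let $0<\gamma\le1$, and let $J$ be a finite set of indices such that $v_j\ge1+\gamma$ for $j\notin J$. Put $\rho(x)=1-\sum_{j\in J}v_jx_j^2$. Suppose that an algorithm with $n_0$ measurements has, for each $x\in K$, mean squared error at most
\[
\sum_{j\in J}\alpha_jx_j^2+\sum_{j\notin J}x_j^2+C_0\,\rho(x),\qquad \alpha_j\ge0 .
\]
Let $0<\theta<1$ satisfy $\theta C_0\le\gamma/2$. Suppose that, for each $j\in J$, we have $\theta\alpha_j\le v_j$, and either $w_j\ge\theta$ or $\alpha_j\ge1$. Then
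\[
\nad(\eps)\le N-\theta\Big(\sum_{j\in J}(1-\alpha_j)-n_0\Big).
\]
\end{lemma}

\section{Discussion}

Theorem \ref{thm:main} gives the randomized complexity of every compact Hilbert space problem up to a term of order $\sqrt{N}$, and Corollary \ref{cor:ex} shows that this term is necessary. Novak's algorithm is therefore optimal up to seven measurements among non-adaptive algorithms. Among all algorithms it is asymptotically optimal, but it is beaten by algorithms with a single adaptive decision. By the remark at the start of Section \ref{sec:lower}, no such improvement is possible if the error bound is required to scale with $\|f\|$.

Some finer questions remain. We have not optimized the constants $5$ and $7$. For spectra such as $\sigma_j=j^{-s}$, we only show that the gain of adaption lies between the orders $N^{1/12}$ and $N^{1/2}$. The difficulty is that the norm of the input can hide in coordinates with $\sigma_j\approx\eps$, which are rarely measured. Finally, parts (i) and (ii) of Corollary \ref{cor:ex} concern the expected number of measurements. We prove a gain with a fixed number of measurements only for the operators in part (iii).

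\appendix

\section{Proof of the lower bounds}\label{app:lower}

We work in $\R^m$, as in Section \ref{sec:ell}, and may assume $m\ge1$.

\subsection{Adaptive measurements of a spherical vector}

Let $u$ be uniform on the sphere of radius $\sqrt m$. We can write $u=\sqrt m\,g/|g|$ with $g$ standard Gaussian, and then $\E[g_i^2\mid u]=u_i^2$. By Jensen's inequality,
\begin{equation}\label{eq:convex}
\E\Phi(u_1^2,\dots,u_m^2)\le\E\Phi(g_1^2,\dots,g_m^2)\quad\text{for convex }\Phi .
\end{equation}
In particular, $\langle u,Wu\rangle$ has mean $N$ and variance at most $2\tr W^2\le2N$. For $a>0$, put
\[
R^2=m-N+a,\qquad \cG=\{\langle u,Wu\rangle\ge N-a\}.
\]
On the event $\cG$ we have $u/R\in K$. We run the algorithm on $u/R$ and let $\hat u$ be $R$ times its output. The following is the standard argument of \cite{WW}.

\begin{lemma}\label{lem:rot}
Fix $\omega$. There is a random orthonormal basis $b_1,\dots,b_m$, with coordinates $y_i=\langle u,b_i\rangle$ and filtration $\cF_k=\sigma(y_1,\dots,y_k)$, such that:
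\begin{itemize}
\item[(i)] $b_k$ is $\cF_{k-1}$-measurable, and $\hat u$ is $\cF_\tau$-measurable for a stopping time $\tau\le\min\{m,\card(u/R,\omega)\}$;
\item[(ii)] $y$ has the law of $u$;
\item[(iii)] given $\cF_k$, the vector $\xi_k=u-\sum_{i\le k}y_ib_i$ is uniform on a centered sphere in the orthogonal complement of $b_1,\dots,b_k$.
\end{itemize}
\end{lemma}
\begin{proof}
Follow the run of the algorithm. Skip each functional that lies in the span of the earlier ones, since its value can be computed. Replace every other functional by its normalized component orthogonal to that span. Let $\tau$ be the number of functionals that are not skipped, and complete the basis by a fixed Gram--Schmidt rule. This gives (i).

If a uniform point on a sphere is conditioned on one coordinate, the rest is uniform on a sphere in the complementary hyperplane. So (iii) follows by induction. By (iii), the law of $y_{k+1}$ given $\cF_k$ does not depend on the algorithm, which gives (ii).
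\end{proof}

Put $S_k=\sum_{i\le k}(y_i^2-1)$, so that $|\xi_k|^2=m-k-S_k$.

\subsection{Proof of Theorem \ref{thm:main}(i)}

The upper bound is Proposition \ref{prop:novak}. For the lower bound, we may assume that $N\ge25$ and that the algorithm has error at most $\eps$ and cost $n\le N$. Take $a=\sqrt{2N}$. By Cantelli's inequality, $P:=\Prob(\cG)\ge1/2$.

Fix $\omega$. Write $\xi=\xi_\tau$ and $z=\hat u-(u-\xi)$, and put
\[
\pi=\Prob(\cG\mid\cF_\tau),\qquad \zeta=\E[\mathbf 1_\cG\,\xi\mid\cF_\tau],\qquad \Sigma=|\xi|^2/(m-\tau),
\]
with $\Sigma=0$ if $\tau=m$. Both $z$ and $|\xi|$ are $\cF_\tau$-measurable. By Lemma \ref{lem:rot}(iii), the conditional second moment of $\xi$ in any unit direction is at most $\Sigma$. The Cauchy--Schwarz inequality gives $|\zeta|^2\le\pi\Sigma$. Therefore
\[
\E[\mathbf 1_\cG|u-\hat u|^2\mid\cF_\tau]=\pi|\xi|^2-2\langle z,\zeta\rangle+\pi|z|^2\ge\pi|\xi|^2-\Sigma .
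\]
On $\{\tau<m\}$ we have $\Sigma=\E[y_m^2\mid\cF_\tau]$, so $\E\Sigma\le1$.

For $\alpha>0$, let $\Lambda=\max_{0\le k\le m}(S_k-\alpha k)\ge0$. Kingman's inequality \cite{Ki} states that a random walk whose i.i.d.\ steps have mean $-\alpha$ and variance $\varsigma^2$ has expected supremum at most $\varsigma^2/(2\alpha)$. Since $\Lambda$ is convex in $(y_i^2)$, Lemma \ref{lem:rot}(ii) and \eqref{eq:convex} give $\E\Lambda\le1/\alpha$. As $|\xi|^2\ge m-(1+\alpha)\tau-\Lambda$, we obtain
\[
\E[\mathbf 1_\cG|u-\hat u|^2]\ge Pm-(1+\alpha)\,\E[\mathbf 1_\cG\card(u/R,\omega)]-1/\alpha-1 .
\]
Now average over $\omega$. Because $u/R\in K$ on $\cG$, the left side is at most $PR^2$, and the expectation on the right is at most $Pn$. Dividing by $P\ge1/2$ and using $n\le N$, we get
\[
n\ge N-a-\alpha N-2/\alpha-2 .
\]
With $\alpha=\sqrt{2/N}$, the right side equals $N-3\sqrt{2N}-2\ge N-5\sqrt N$. \qed

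\subsection{Proof of Proposition \ref{prop:strong}}

Take $a=t\sqrt N$. The hypothesis gives $n\le N-3a<m$, and $n\ge0$ gives $a\ge3t^2$. Fix $\omega$. Then $\hat u$ is $\cF_n$-measurable.

Let $e$ be an $\cF_n$-measurable unit vector, orthogonal to $b_1,\dots,b_n$, such that the component of $\hat u$ orthogonal to $b_1,\dots,b_n$ is a multiple of $e$. Then
\[
|u-\hat u|^2\ge|\xi_n|^2-\langle\xi_n,e\rangle^2=m-n-S_n-\langle\xi_n,e\rangle^2 .
\]
We have $\E\langle\xi_n,e\rangle^2=1$ by Lemma \ref{lem:rot}, and $\E S_n^2\le2n$ by \eqref{eq:convex}. So the events $\cG$, $\{S_n\le a\}$ and $\{\langle\xi_n,e\rangle^2\le a\}$ hold together with probability at least
\[
1-2N/a^2-2n/a^2-1/a\ge1-5/t^2 .
\]
When they hold, $u/R\in K$ and $|u-\hat u|^2\ge m-n-2a\ge R^2$. Averaging over $\omega$ and applying Fubini's theorem completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:quad}}

Let $\ell(z)=Az+b=\nabla q(z)/2$, and let $\lambda_i\in[0,1]$ be the eigenvalues of $A$. For $t>0$,
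\[
\E e^{-t|\ell|^2}\le\prod\nolimits_i(1+2t\lambda_i^2)^{-1/2}\le(1+2t)^{-\tr A^2/2}.
\]
Integrating over $t$ gives
\begin{equation}\label{eq:neg}
\E|\ell|^{-2}\le1/(\tr A^2-2).
\end{equation}

Put $\nu=\ell/|\ell|$ and $\Pi=I-\nu\nu^\top$. The Jacobian of $\nu$ is $F=\Pi A/|\ell|$. Consider the vector fields $X_j=\nu_j\nu$, with Jacobians $\nabla X_j=\nu_jF+\nu e_j^\top F$. They are bounded. They are smooth outside $\{\ell=0\}$, which is empty or an affine subspace of codimension at least $3$. Their derivatives are square integrable by \eqref{eq:neg}. So they belong to the Gaussian Sobolev space $W^{1,2}$.

For such a field $X$, the Gaussian divergence $\partial^*X=\langle z,X\rangle-\operatorname{div}X$ satisfies
\[
\E[\varphi\,\partial^*X]=\E\langle\nabla\varphi,X\rangle,\qquad \E(\partial^*X)^2=\E|X|^2+\E\tr\big((\nabla X)^2\big)
\]
for $\varphi\in W^{1,2}$; see \cite[Section 1.3]{Nu}. If $\phi\in C_c^\infty(\R)$, then $\nabla(\phi\circ q)$ is parallel to $\nu$, so $\langle\nabla(\phi\circ q),X_j\rangle=\partial_j(\phi\circ q)$. Thus $\E[\phi(q)\,\partial^*X_j]=\E[\phi(q)Z_j]$, which means that $\E[Z_j\mid q]=\E[\partial^*X_j\mid q]$.

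Next, $\sum_j|X_j|^2=1$. Since $\nu^\top F=0$, we also have
\[
\sum\nolimits_j\tr\big((\nabla X_j)^2\big)=\tr F^2+|F\nu|^2=\frac{\tr(A\Pi A)}{|\ell|^2}\le\frac{\tr A^2}{|\ell|^2}.
\]
By Jensen's inequality and \eqref{eq:neg},
\[
\E\big|\E[Z\mid q]\big|^2\le\sum\nolimits_j\E(\partial^*X_j)^2\le1+\frac{\tr A^2}{\tr A^2-2}\le4 . \qed
\]

\subsection{Proof of Theorem \ref{thm:main}(ii)}

Consider a non-adaptive algorithm with error at most $\eps$ and cost $n$. Let $g\in\R^m$ and $g'\in\R^3$ be independent standard Gaussian vectors, and put $q=\langle g,Vg\rangle+|g'|^2$. Then $g/\sqrt q\in K$. Let $\hat g$ be $\sqrt q$ times the output on this input. The error bound gives
\[
\E|g-\hat g|^2\le\E q=m-N+3 .
\]

Fix $\omega$. Let $L$ be the span of the functionals, and write $g=\bar g+\xi$ with $\bar g\in L$ and $\xi\in L^\perp$. Then $\hat g$ is a function of $(\bar g,q)$. Given $\bar g$, the vector $(\xi,g')$ is standard Gaussian in $L^\perp\times\R^3$. Up to an additive constant, $q$ is a quadratic function of it as in Lemma \ref{lem:quad}. The matrix $A$ is the direct sum of the compression of $V$ to $L^\perp$ and the identity on $\R^3$, so $0\preceq A\preceq I$ and $\tr A^2\ge3$. Hence
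\[
\E|g-\hat g|^2\ge\E|\xi|^2-\E\big|\E[\xi\mid\bar g,q]\big|^2\ge m-\dim L-4 .
\]
Averaging over $\omega$ gives $m-N+3\ge m-n-4$, that is, $n\ge N-7$. \qed

\section{Proof of the gain of adaption}\label{app:gain}

\subsection{Proof of Lemma \ref{lem:sign}}

The case $E=0$ is trivial, so by homogeneity we may take $E=1$. Put
\[
\mu=\delta+t,\qquad U=T-\mu,\qquad U'=D-\delta,\qquad \Theta=\E[\sgn(T)D]+2t .
\]
The law of $U$ is continuous and symmetric, and $D=\mu-t+U'$. Hence
\begin{equation}\label{eq:Theta}
\Theta\ge|\mu|\,\Prob(|U|<|\mu|)+\E[\sgn(T)U']+t .
\end{equation}

If the lemma were false, there would be a sequence of admissible parameters with $M\to\infty$ and $\limsup\sqrt M\,\Theta\le0$. The middle term of \eqref{eq:Theta} is at most $\sqrt{2/M}$ in absolute value, and the other two are nonnegative. So $\sqrt M\,t$ is bounded. Since $\Var U=O(1/M)$, Chebyshev's inequality shows that $\sqrt M\mu$ is bounded as well. Thus $\delta\to0$ and $E_1,E_2\to1/2$.

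Pass to a subsequence along which $a_2$ converges and $\sqrt M\mu\to\bar\mu$. Then $\sqrt M(U,U')$ converges in law to a centered Gaussian pair $(X,X')$ with
\[
\Var X>0,\qquad \Cov(X,X')=(a_1-a_2)/2=1 .
\]
The variables $\sqrt MU'$ are bounded in $L_2$. Therefore
\[
\sqrt M\,\E[\sgn(T)U']\longrightarrow\E[\sgn(\bar\mu+X)X']=2p_X(\bar\mu)>0,
\]
where $p_X$ is the density of $X$. By \eqref{eq:Theta}, this contradicts the choice of the sequence. \qed

\subsection{Proof of Lemma \ref{lem:mix}}

With probability $\theta$, run the given algorithm. Otherwise use coordinate sampling on $J$ with
\[
p_j=\frac{(w_j-\theta(1-\alpha_j))_+}{1-\theta}.
\]
We have $p_j\le1$ because $\theta\alpha_j\le v_j$. By construction, $\theta\alpha_j+(1-\theta)(1-p_j)\le v_j$. For $x\in K$ we have $\sum_{j\notin J}x_j^2\le\rho(x)/(1+\gamma)$. So the mean squared error is at most
\[
1-\rho(x)+\frac{\rho(x)}{1+\gamma}+\frac\gamma2\,\rho(x)\le1 .
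\]
In both cases $w_j\ge\theta$ and $\alpha_j\ge1$, we have $(1-\theta)p_j\le(w_j)_+-\theta(1-\alpha_j)$, with equality in the first case. Summing over $J$ and adding $\theta n_0$ gives the bound on the cost. \qed

\subsection{Proof of Theorem \ref{thm:gain}(i)}\label{app:gap}

Let $J=\{1,\dots,m\}$. Choose $B_1$ and $B_2$ among the indices of $\sigma'$ and $\sigma''$, respectively. Put $v'=(\eps/\sigma')^2$, $v''=(\eps/\sigma'')^2$ and $\beta=4/(v'-v'')\le4/\lambda$. Measure all $x_j$ with $j\in J\setminus B$, and run the two-block step with $\psi=\sgn T$, where
\[
T=Y_1-Y_2+\beta\Big(1-\sum_{j\in J\setminus B}v_jx_j^2-v'Y_1-v''Y_2\Big).
\]
This uses $n_0=m-M/2$ measurements. The statistic $T$ has the form required in Lemma \ref{lem:sign}, with
\[
t=\beta\rho(x),\qquad a_1=\beta v'-1,\qquad a_2=\beta v''+1,\qquad L=4/\lambda .
\]
By that lemma and \eqref{eq:step}, the error bound in Lemma \ref{lem:mix} holds with $C_0=2/\lambda$, with $\alpha_j=0$ on $J\setminus B$, and with $\alpha_j=(1-c/\sqrt M)/4$ on $B$. The choice $\theta=\lambda\gamma/4$ meets all conditions of Lemma \ref{lem:mix}, since $w_j\ge\gamma$ on $J$ and $v_j\ge\lambda$ on $B$. Finally, $\sum_{j\in J}(1-\alpha_j)-n_0=c\sqrt M/2$. Hence $\nad(\eps)\le N-\theta c\sqrt M/2$. \qed

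\subsection{Proof of Theorem \ref{thm:gain}(ii)}

Two things change when there is no gap and no multiplicity. The weights $v_j$ vary within each block, and the coordinates with $v_j\approx1$ are too expensive to measure. We estimate both contributions to the norm, and replace the sign by a clipped linear function. All estimates below are uniform in $x\in K$, and $\eps$ is small.

\paragraph*{Parameters}
Put $\gamma=N^{-\kappa}$, $h=\gamma^{4/3}$ and $k=\lceil1/\gamma\rceil$, so that $h\ge N^{-1/3}$. Define
\[
J=\{j:v_j<1+\gamma\},\qquad J_0=\{j:v_j\le1-\gamma\},\qquad J_1=J\setminus J_0 .
\]
By the hypothesis on $m(\eps)$, we can choose $B_1,B_2\subset J_0$ of even size $M\asymp N$ such that
\[
v_j\in[\tfrac12,\tfrac12+\tfrac1{40}]\ \text{ on }B_1,\qquad v_j\in[\tfrac14,\tfrac14+\tfrac1{40}]\ \text{ on }B_2 .
\]
Thus $E\le4$ and $|D|\le8$ on $K$. The same hypothesis gives $|J|\le C_1M$ and $|J_1|\le C_1\gamma M$ for a constant $C_1$. Put $a=1/(10C_1)$, $\beta=24$ and $\eta=1/(5Mh)$.

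\paragraph*{Estimating the norm}
On $B_i$, write $\mathrm{diag}(v_j)=\bar v_iI+V_i$, where $\tr V_i=0$ and $\|V_i\|\le1/40$. With $y=P_ix^{(i)}$, set
\[
\hat q_i=2\bar v_i|y|^2+4\langle y,V_iy\rangle .
\]
Given $Z_i$, we have $y=\frac12(1+Z_i)x^{(i)}+\frac12\sqrt{E_i(1-Z_i^2)}\,e$, where $e$ is a uniform unit vector orthogonal to $x^{(i)}$. Hence
\[
\E[\hat q_i\mid Z_i]=\bar v_iE_i(1+Z_i)+\langle x^{(i)},V_ix^{(i)}\rangle\Big((1+Z_i)^2-\frac{1-Z_i^2}{M-1}\Big).
\]
It follows that
\begin{equation}\label{eq:qhat}
\E\hat q_i=\sum_{j\in B_i}v_jx_j^2+O(1/M),\qquad \Cov(\hat q_i,Z_i)=\frac{2\tilde v_iE_i}{M+2},\qquad |\tilde v_i-\bar v_i|\le\frac1{20}.
\end{equation}

Let $Q=\sum_{j\in J_1}v_jx_j^2$. Apply $2k$ independent standard Gaussian functionals to $(\sqrt{v_j}x_j)_{j\in J_1}$. Averaging their squares in two groups gives independent estimates $\hat Q,\hat Q'$, each distributed as $Q\chi^2_k/k$.

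\paragraph*{The algorithm}
Measure all $x_j$ with $j\in J_0\setminus B$, compute $\hat Q$ and $\hat Q'$, and run the two-block step with
\[
\psi=\psi_0\,\mathbf 1\{\hat Q'\le2\gamma/a\},\qquad \psi_0=\max\{-1,\min\{1,T/h\}\},
\]
where
\[
T=Y_1-Y_2+\beta\Big(1-\sum_{j\in J_0\setminus B}v_jx_j^2-\hat q_1-\hat q_2-\hat Q\Big).
\]
Coordinates outside $J_0$ are estimated by $0$. This uses $n_0=|J_0|-M/2+2k$ measurements.

Write $\rho=\rho(x)\in[0,1]$. By \eqref{eq:qhat},
\[
\mu:=\E T=\delta+\beta\rho+O(1/M),\qquad \Cov(T,D)=\frac{2(a_1E_1^2-a_2E_2^2)}{M+2},
\]
where $a_1=\beta\tilde v_1-1$ and $a_2=\beta\tilde v_2+1$. Our choice of the blocks gives $a_1\ge a_2+1$ and $0\le a_2\le9$. Therefore
\begin{equation}\label{eq:cov}
a_1E_1^2-a_2E_2^2\ge E_1^2-9E|\delta|\ge E^2/4-10E|\delta|\ge E^2/8-200\delta^2 .
\end{equation}

\paragraph*{The gain for small $Q$}
Suppose that $Q\le4\gamma/a$. We claim that
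\begin{equation}\label{eq:claim}
\E[\psi_0D]\ge\eta E^2-C\rho-o(\eta).
\end{equation}
The variables $Y_i$ and $\hat q_i$ are $O(1)$-Lipschitz functions, in the Hilbert--Schmidt metric, of a Haar element of $SO(M)$. Such a function deviates from its mean by more than $t$ with probability at most $2e^{-cMt^2}$ \cite[Chapter 5]{Me}. Together with the chi-square tail bound for $\hat Q$, this gives
\[
\Prob(|T-\mu|>h/4)\le Ce^{-cMh^2}+Ce^{-ckh^2/\gamma^2}\le Ce^{-cN^{\kappa/3}} .
\]

\noindent{\bf Case (a): $|\mu|>h/2$.} Outside the exceptional event, $\psi_0$ has the sign of $\mu$ and $|\psi_0|\ge1/4$. Since $D-\delta$ has standard deviation $O(M^{-1/2})$,
\[
\E[\psi_0D]\ge h/10-\beta\rho-O(M^{-1/2}).
\]
This implies \eqref{eq:claim}, because $M^{-1/2}$ and $\eta$ are both $o(h)$.

\noindent{\bf Case (b): $|\mu|\le h/2$.} Outside the exceptional event, $\psi_0=T/h$. As $\E T^2=O(1)$, we get $\E[\psi_0D]=\E[TD]/h+o(\eta)$. Here $\E[TD]=\mu\delta+\Cov(T,D)$, and
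\[
\mu\delta\ge\mu^2-h\beta\rho/2-O(|\mu|/M),\qquad \delta^2\le3\mu^2+3\beta^2\rho+O(M^{-2}).
\]
Using \eqref{eq:cov} and $1/M\le h$, we obtain for large $M$
\[
\E[TD]\ge\frac{E^2}{5M}-Ch\rho-O(M^{-2}).
\]
Dividing by $h$ proves \eqref{eq:claim}.

\paragraph*{Conclusion}
The event $\{\hat Q'\le2\gamma/a\}$ is independent of $(\psi_0,D)$. Its probability is at least $1-e^{-ck}$ if $Q\le\gamma/a$, and at most $e^{-ck}$ if $Q>4\gamma/a$. With \eqref{eq:claim}, this gives for every $x\in K$
\[
\E[\psi D]\ge\eta E^2\,\mathbf 1\{Q\le\gamma/a\}-C\rho-a^2\eta .
\]
Since $E\le4$, we have $E^2\mathbf 1\{Q\le\gamma/a\}\ge2aE-a^2-8a^2Q/\gamma$. Insert this in \eqref{eq:step}, and multiply the constant terms by $1=\sum_{j\in J}v_jx_j^2+\rho$. The error bound in Lemma \ref{lem:mix} then holds with a constant $C_0\ge1$ and
\[
\alpha_j=\frac{a^2\eta v_j}2+
\begin{cases}
0,& j\in J_0\setminus B,\\
\frac14-\frac{a\eta}2,& j\in B,\\
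1+2a^2\eta v_j/\gamma,& j\in J_1 .
\end{cases}
\]
As $\eta/\gamma\to0$, we have $0\le\alpha_j\le2$. So $\theta=\gamma/(2C_0)$ meets the conditions of Lemma \ref{lem:mix} for small $\eps$. Since $v_j\le2$ on $J$,
\[
\sum_{j\in J}(1-\alpha_j)-n_0\ge\eta\Big(aM-a^2|J|-\frac{4a^2|J_1|}\gamma\Big)-2k\ge\frac a{10h}-2k\ge c\gamma^{-4/3}.
\]
Hence $\nad(\eps)\le N-c\gamma^{-1/3}=N-cN^{\kappa/3}$. \qed

\subsection{Proof of Corollary \ref{cor:ex}}

In each part we use $\nnon\ge N-7$ from Theorem \ref{thm:main}(ii).

\noindent(i) By Weyl's law with remainder \cite{Ho}, the number of eigenvalues of $-\Delta$ below $\Lambda$ is $C\Lambda^{d/2}(1+O(\Lambda^{-1/2}))$. So Theorem \ref{thm:gain}(ii) applies with $s=r/d$ and the stated $\kappa$.

\noindent(ii) The singular value $2^{-rl}$ has multiplicity $\asymp2^{dl}$. At $\eps_L$, the levels $L-1$, $L$ and $L+1$ have $v_j=2^{-3r}$, $2^{-r}$ and $2^r$, respectively. So Theorem \ref{thm:gain}(i) applies with $\gamma=1-2^{-r}$, with $\lambda$ depending only on $r$, and with $M\asymp2^{dL}\asymp N(\eps_L)$. The upper bound on the gain is Theorem \ref{thm:main}(i).

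\noindent(iii) Let $M=2n/3$, $\lambda=1/8$, $\gamma=1/2$ and $\theta=1/64$, and let $c$ be the constant of Lemma \ref{lem:sign} for $L=4/\lambda$. Take $\eps=1$ and the diagonal operator on $\R^{2M}$ that has two singular values of multiplicity $M$, with
\[
v'=\frac38-\frac{\theta c}{2\sqrt M},\qquad v''=\frac18 .
\]
Then $N=n+\theta c\sqrt M/2$. All $w_j$ exceed $\theta$, so the algorithm of Appendix \ref{app:gap} has cost exactly $n$. Its adaptive branch uses $3M/2=n$ measurements. Hence $\sum_jp_j=n$ in the other branch, and the implementation in Section \ref{sec:N} also uses exactly $n$ measurements. \qed

\end{document}
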